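# A short proof that weakly pseudoconvex Oka manifolds with a positive line bundle are elliptic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kusakabe and Matsumura proved that every weakly pseudoconvex Oka manifold admitting a positive line bundle is elliptic in the sense of Gromov. We give a short proof of this theorem. All gluing takes place over an annulus in the values of a single holomorphic function, where it is done by Laurent series and the contraction principle.

## 1. Introduction

A complex manifold is *weakly pseudoconvex* if it has a smooth plurisubharmonic (psh) exhaustion function. A complex manifold $X$ is *elliptic* if it has a *dominating spray*: a holomorphic map $s\colon E\to X$ from a holomorphic vector bundle over $X$ such that $s(0_x)=x$ and $ds_{0_x}(E_x)=T_xX$ for all $x$. Oka manifolds are characterized by property (O1) below. As usual, $X$ is connected, and we may assume $n=\dim X\ge1$.

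**Theorem** (Kusakabe–Matsumura [KM, Theorem 1.1]). *Every weakly pseudoconvex Oka manifold $X$ admitting a positive line bundle is elliptic.*

### Previous work

Gromov [G] proved that elliptic manifolds are Oka and observed the converse for Stein manifolds. He stated the converse without proof for holomorphically convex manifolds with a positive line bundle. Forstnerič and Lárusson [FL] proved the projective case, using Stopar's Oka principle for 1-convex sources [S].

To my knowledge, [KM] contains the only previous proof of the full theorem. It constructs a local spray on a negative vector bundle and globalizes it by redoing the proof of the Oka principle on the non-Stein total space [KM, §3]. This requires $L^2$ estimates with a singular weight, pointwise estimates at the ends of $X$, and a Newton iteration on shrinking domains. It also requires a decomposition into convex bumps, with dominating families and continuous extensions carried from one bump to the next.

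### What is new

The proof given here needs none of those constructions. Let $M$ be the total space of a suitable negative line bundle over $X$, with zero section $A$. The proof rests on three observations.

1. It suffices to globalize the time-one flows of finitely many vector fields, one at a time, as self-maps of $M$ preserving $M\setminus A$. Each field can be chosen to vanish on the zero set $Z$ of one holomorphic function $g$, with $M\setminus Z$ Stein.
2. Each step of an exhaustion of $M$ then takes one application of the ordinary Oka principle off $Z$, and one gluing along $\{2<|g|<3\}$. When $g$ is treated as an independent variable, the gluing becomes a problem on a plane annulus.
3. The corrections vanish on $Z$, and the maps need only be defined near the union of $Z$ and a compact set. Hence no estimates at infinity are needed.

The other results of [KM], including the general jet extension theorem and the non-elliptic examples, are neither used nor reproved here.

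Several ingredients are borrowed. The bundle $B$ in §2 is that of [KM, Claim 4.2], and our vector fields are rank-one versions of those in [FL] and [KM]. Making sprays trivial over a divisor goes back to [G, 3.5.B]. Gluing by splitting a transition map is the method of [G], [FP] and [F, Chapter 5]. Passing to the graph of $g$ is Oka's classical device [O]. Composition of sprays is due to Gromov. In the algebraic category, Kaliman and Zaidenberg compose rank-one sprays and lift sprays to punctured cones [KZ1, KZ2].

### Results used

We use four published results. The first three are also used in [KM].

**(T)** [T, Theorem 1.2] A weakly pseudoconvex manifold with a positive line bundle admits an injective holomorphic immersion into some $\mathbb P^d$.

**(N)** [N, Theorem 1] If $\Omega$ is weakly pseudoconvex and $\Lambda$ is a positive line bundle on $\Omega$, then $H^1(\Omega,K_\Omega\otimes\Lambda)=0$.

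**(O1)** [F, Theorem 5.4.4] Let $Y$ be an Oka manifold, $S$ a Stein manifold, and $Q\subset S$ a compact $\mathcal O(S)$-convex set. Every continuous map $S\to Y$ that is holomorphic near $Q$ is a uniform limit on $Q$ of holomorphic maps $S\to Y$.

**(O2)** [F, Theorem 5.6.5] The total space of a holomorphic fibre bundle with fibre $\mathbb C^*$ over an Oka manifold is Oka.

We also use textbook Stein theory [F, Chapter 2]. A manifold with a strictly psh exhaustion function is Stein. In a Stein manifold, a compact set defined by upper bounds on continuous psh functions is holomorphically convex and has a basis of Stein neighbourhoods. On a Stein manifold, holomorphic subbundles have holomorphic complements.

## 2. A line bundle and its vector fields

Call a vector bundle *spanned* if finitely many global holomorphic sections generate it. Let $H$ be the pullback of $\mathcal O(1)$ under an immersion $X\to\mathbb P^d$ given by (T). It is positive and spanned.

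The forms $z_i\,dz_j-z_j\,dz_i$ generate $T^*_{\mathbb P^d}(2)$, so $T_X^*\otimes H^2$ is spanned. So are its exterior powers $K_X\otimes H^{2n}$ and $T_X\otimes K_X\otimes H^{2n-2}$. Put
$$B=K_X\otimes H^{2n+1},\qquad L=B^2 .$$
Then $B$ and $T_X\otimes B$ are spanned, and $H^1(X,B)=0$ by (N). The bundle $B$ is positive, being the product of $H$ and a spanned line bundle. Hence $L$ and $L\otimes K_X^{-1}=B\otimes H^{2n+1}$ are positive.

Let $p\colon M\to X$ be the total space of $L^{-1}$, let $A$ be its zero section, and put $M^*=M\setminus A$. By (O2), $M^*$ is Oka. We write $(x,u)$ for local bundle coordinates on $M$, and we regard sections of $L$ as fibrewise linear functions on $M$.

Give $L^{-1}$ the dual of a positively curved metric on $L$. Locally $|v|^2=|u|^2e^{\gamma(x)}$ with $\gamma$ strictly psh. Thus $|v|^2$ is psh on $M$ and strictly psh on $M^*$. Choose a smooth psh exhaustion function $\rho>0$ of $X$, and put
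$$\tau(v)=\rho(p(v))+|v|^2,\qquad M_c=\{\tau\le c\}.$$
The compact sets $M_c$ exhaust $M$, and $M_0=\varnothing$.

**Lemma 1.** *There are holomorphic vector fields $V_1,\dots,V_m$ on $M$ and sections $g_1,\dots,g_m\in H^0(X,L)$ such that:*

- (a) *locally $V_j=u\,\xi_j(x)+u^2\beta_j(x)\,\partial_u$, where $\xi_j$ is a local vector field on $X$;*
- (b) *the $V_j$ span $T_vM$ at every $v\in M^*$;*
- (c) *$V_j$ vanishes on $\{g_j=0\}\subset M$.*

*Proof.* The vector fields on $M$ that are invariant under scalar multiplication have the local form $\xi(x)+\beta(x)\,u\partial_u$. They are the sections of a vector bundle $\mathcal A$ on $X$, and evaluation $\mathcal A_{p(v)}\to T_vM$ is an isomorphism for $v\in M^*$. There is an exact sequence
$$0\to B\to\mathcal A\otimes B\to T_X\otimes B\to0 .$$
Its outer terms are spanned and $H^1(X,B)=0$, so $\mathcal A\otimes B$ is spanned. Hence $\mathcal A\otimes L$ is generated by finitely many products $V_j=\sigma_j\eta_j$ with $\sigma_j\in H^0(X,B)$ and $\eta_j\in H^0(X,\mathcal A\otimes B)$.

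A section of $\mathcal A\otimes L$ is locally an invariant vector field times a fibrewise linear function. It is therefore a vector field on $M$ of the form (a), and (b) follows. For (c), take $g_j=\sigma_j^2$, whose zero set in $M$ is $A\cup p^{-1}(\{\sigma_j=0\})$. ∎

For $\zeta\in\mathbb C^m$, let $\Sigma(v,\zeta)$ be the time-one flow of $\sum_j\zeta_jV_j$ starting at $v$. This is a holomorphic map from an open neighbourhood of $M\times\{0\}$ in $M\times\mathbb C^m$ to $M$. We have $\Sigma(v,0)=v$ and $\partial_{\zeta_j}\Sigma(v,0)=V_j(v)$. Since the $V_j$ vanish on $A$, it follows that
$$\partial_\zeta\Sigma(v,0)\ \text{ is surjective for }v\in M^*\text{ and zero for }v\in A,\tag{1}$$
$$\Sigma(v,\zeta)\in A\iff v\in A.\tag{2}$$

## 3. Splitting by Laurent series

Let $\mathbb B$ be the open unit ball of $\mathbb C^m$.

**Lemma 2.** *Let $g\in H^0(X,L)$ and $Z=\{g=0\}\subset M$. Let $K\subset M$ be compact, let $W$ be a weakly pseudoconvex open neighbourhood of $Z\cup K$, and put $C=W\cap\{1<|g|<4\}$. Suppose that holomorphic maps $\psi_\nu\colon C\times\mathbb B\to\mathbb C^m$ tend uniformly to $0$.*

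*Then for all large $\nu$ there are an open set $W_\nu$ with $Z\cup K\subset W_\nu\subset W$ and holomorphic maps*
$$a_\nu\colon W_\nu\cap\{|g|<3\}\to\mathbb B,\qquad b_\nu\colon W_\nu\cap\{|g|>2\}\to\mathbb B$$
*such that $a_\nu=0$ on $Z$ and*
$$a_\nu(v)=b_\nu(v)+\psi_\nu(v,b_\nu(v))\qquad\text{on }W_\nu\cap\{2<|g|<3\}.\tag{3}$$
*Moreover, $a_\nu$ and $b_\nu$ tend to $0$ uniformly on the parts of $K$ where they are defined.*

*Proof.* **Step 1: making $g$ an independent variable.** The manifold
$$\Omega=W\times\{w\in\mathbb C:1<|w|<4\}\times\mathbb B,$$
with points $(v,w,\zeta)$, is weakly pseudoconvex. Identify $C\times\mathbb B$ with the closed smooth hypersurface $\Gamma=\{w=g(v)\}$ of $\Omega$.

Let $q\colon\Omega\to X$ be the projection, and let $\mathcal I$ be the ideal sheaf of the hypersurface $\{v\in A\}$. Then $\mathcal I\cong q^*L$ and $K_\Omega\cong q^*(K_X\otimes L)$, so
$$\mathcal I^2\cong K_\Omega\otimes q^*(L\otimes K_X^{-1}).$$
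The function $\chi=|v|^2+|w|^2+|\zeta|^2$ is psh, and strictly psh on the fibres of $q$. Multiplying the pullback of a positively curved metric by $e^{-\chi}$ therefore shows that $q^*(L\otimes K_X^{-1})$ is positive. By (N), $H^1(\Omega,\mathcal I^2)=0$.

Since $\Gamma$ does not meet $\{v\in A\}$, the sequence
$$0\to\mathcal I^2\xrightarrow{\ w-g\ }\mathcal I^2\to\mathcal O_\Gamma\to0$$
is exact. So every holomorphic function on $\Gamma$ extends to $\Omega$. Multiplying by $g(v)/w$ gives an extension that vanishes for $v\in Z$.

Thus restriction maps the Fréchet space of holomorphic functions on $\Omega$ vanishing for $v\in Z$ onto $\mathcal O(\Gamma)$. By the open mapping theorem, null sequences lift to null sequences. Hence the $\psi_\nu$ have holomorphic extensions $\Psi_\nu\colon\Omega\to\mathbb C^m$ that vanish for $v\in Z$ and tend to $0$ locally uniformly.

Put
$$\varepsilon_\nu(v)=\max\{|\Psi_\nu(v,w,\zeta)|:\ 2\le|w|\le3,\ |\zeta|\le\tfrac12\},\qquad W_\nu=\{v\in W:\varepsilon_\nu(v)<\tfrac1{100}\}.$$
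The functions $\varepsilon_\nu$ are continuous, vanish on $Z$, and tend to $0$ uniformly on $K$. So $W_\nu$ is open, and it contains $Z\cup K$ for large $\nu$.

**Step 2: a contraction.** Let $R=\{2<|w|<3\}$. Split the Laurent series of a bounded holomorphic map $h\colon R\to\mathbb C^m$ as $h=h^+-h^-$, where $h^+$ consists of the nonnegative powers of $w$. Then $h^+$ is holomorphic for $|w|<3$, and $h^-$ is holomorphic for $|w|>2$. Cauchy's inequalities give $|h^+|\le6\sup|h|$ for $|w|\le\frac52$ and $|h^-|\le4\sup|h|$ for $|w|\ge\frac52$. Since $h=h^+-h^-$ on $R$, we obtain
$$\sup|h^\pm|\le7\sup|h|.\tag{4}$$

Consider the complete metric space of holomorphic maps $h\colon W_\nu\times R\to\mathbb C^m$ with $|h(v,w)|\le\varepsilon_\nu(v)$, in the supremum metric. The parts $h^\pm$, taken with respect to $w$, are holomorphic in $(v,w)$ and satisfy $|h^\pm(v,w)|\le7\varepsilon_\nu(v)<\frac14$. Hence
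$$(\mathcal Th)(v,w)=\Psi_\nu\bigl(v,w,h^-(v,w)\bigr)$$
maps this space to itself. By Cauchy's inequalities, $\Psi_\nu(v,w,\cdot)$ is $4\varepsilon_\nu(v)$-Lipschitz on $\{|\zeta|\le\frac14\}$. By (4), $\mathcal T$ has Lipschitz constant at most $28/100$.

Let $h$ be its fixed point, so that $h^+-h^-=\Psi_\nu(v,w,h^-)$. Put
$$a_\nu(v)=h^+(v,g(v)),\qquad b_\nu(v)=h^-(v,g(v)).$$
Setting $w=g(v)$ gives (3). The other assertions follow from $|a_\nu|,|b_\nu|\le7\varepsilon_\nu$. ∎

## 4. The approximation step

**Proposition 3.** *Let $g\in H^0(X,L)$, $Z=\{g=0\}\subset M$ and $c\ge0$. Let $F\colon U\to M$ be holomorphic on an open neighbourhood $U$ of $Z\cup M_c$, with $F^{-1}(A)=A$.*

*Then $F$ is a uniform limit on $M_c$ of holomorphic maps $F_\nu$ into $M$, each defined on an open neighbourhood of $Z\cup M_{c+1}$, such that $F_\nu^{-1}(A)=A$ and $F_\nu$ has the same $1$-jet as $F$ at every point of $A$.*

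*Proof.* **Step 1: the sets.** On the compact set $M_{c+3}\setminus U$ we have $|g|\ge\delta$ and $\tau\ge c+\delta$ for some $\delta>0$. On $M_c$, the function $g$ is bounded and $\tau\le c$. So if we take $\mu>0$ large and then multiply $g$ by a suitable positive constant, the psh function
$$\phi=|g|\,e^{\mu(\tau-c-2)}$$
satisfies $\phi\le4$ on $M_c$ and $\phi>5$ on $M_{c+3}\setminus U$. Define
$$P=M_{c+3}\cap\{\phi\le5\},\qquad Q=M_{c+2}\cap\{\phi\le4,\ |g|\ge1\},\qquad S=\{\tau<c+3,\ g\ne0\}.$$
The sets $Q\subset P$ are compact subsets of $U$. The open set $S\subset M^*$ is Stein, since $\tau+|g|^{-2}+(c+3-\tau)^{-1}$ is a strictly psh exhaustion function of it. The set $Q\subset S$ is defined by upper bounds on the psh functions $\tau$, $\phi$ and $|g|^{-1}$, so it is $\mathcal O(S)$-convex.

Next choose $\lambda>0$ so large that
$$W=\{|g|\,e^{\lambda(\tau-c-2)}<1\}$$
contains $M_{c+1}$. This open set contains $Z$. It is weakly pseudoconvex, with exhaustion function $\tau+(1-|g|^2e^{2\lambda(\tau-c-2)})^{-1}$. Put $C=W\cap\{1<|g|<4\}$.

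We have $W\cap\{|g|\ge1\}\subset M_{c+2}$, and $\phi\le|g|$ on $M_{c+2}$. Together with $\phi\le4$ on $M_c$, this gives
$$\begin{gathered}C\subset Q,\qquad M_c\cap\{|g|>2\}\subset Q,\\ M_{c+1}\cap\{|g|<3\}\subset P,\qquad W\cap\{|g|>2\}\subset S.\end{gathered}\tag{5}$$

**Step 2: the Oka property.** For $\theta>0$, the map
$$f(v,\zeta)=\Sigma(F(v),\theta\zeta)$$
is defined and holomorphic on an open set $D\subset U\times\mathbb C^m$ containing $U\times\{0\}$. The sets $F(P)\subset M$ and $F(Q)\subset M^*$ are compact. By (1), we can fix $\theta$ so small that $P\times2\mathbb B\subset D$ and $\partial_\zeta f$ is surjective on $Q\times\overline{\mathbb B}$. By (2), $f(v,\zeta)\in A$ if and only if $v\in A$.

For $0\le t\le1$ we have $\tau(tv)\le\tau(v)$, and hence $\phi(tv)\le t\phi(v)$. So the continuous map
$$r(v)=\min\{1,\,5/\phi(v)\}\cdot v$$
sends $S$ into $P\setminus A$. It is the identity near $Q$. Thus $f(r(v),\zeta)$ is a continuous map $S\times2\mathbb B\to M^*$ that equals $f$ near the holomorphically convex compact set $Q\times\overline{\mathbb B}$. Since $M^*$ is Oka, (O1) gives holomorphic maps
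$$G_\nu\colon S\times2\mathbb B\to M^*,\qquad G_\nu\to f\ \text{ uniformly on }Q\times\overline{\mathbb B}.$$

**Step 3: the transition map.** Let $N\subset D$ be a Stein open neighbourhood of $Q\times\overline{\mathbb B}$ on which $\partial_\zeta f$ is surjective. Let $E'\subset N\times\mathbb C^m$ be a holomorphic subbundle complementary to $\ker\partial_\zeta f$. By the inverse function theorem, the map
$$(v,\zeta,e)\mapsto\bigl(v,\zeta,f(v,\zeta+e)\bigr)$$
sends a neighbourhood of the zero section of $E'$ biholomorphically onto a neighbourhood of the graph of $f|_N$. For large $\nu$, the latter neighbourhood contains the graph of $G_\nu$ over $Q\times\overline{\mathbb B}$. Applying the inverse map and using $C\subset Q$, we obtain holomorphic maps $\psi_\nu\colon C\times\mathbb B\to\mathbb C^m$, tending uniformly to $0$, such that
$$G_\nu(v,\zeta)=f\bigl(v,\zeta+\psi_\nu(v,\zeta)\bigr)\qquad\text{on }C\times\mathbb B.\tag{6}$$

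**Step 4: gluing.** Apply Lemma 2 with $K=M_{c+1}$. For large $\nu$, define
$$F_\nu(v)=\begin{cases}f(v,a_\nu(v))&\text{on }U'_\nu=\{v\in W_\nu:\ |g(v)|<3,\ (v,a_\nu(v))\in D\},\\[2pt] G_\nu(v,b_\nu(v))&\text{on }U''_\nu=\{v\in W_\nu:\ |g(v)|>2\}.\end{cases}$$
Both sets are open, and $U''_\nu\subset S$ by (5). The two formulas agree on the overlap by (3) and (6).

The set $U'_\nu$ contains $Z$, because $a_\nu=0$ there. It also contains $M_{c+1}\cap\{|g|<3\}$, which lies in $P$. Hence $F_\nu$ is holomorphic on an open neighbourhood of $Z\cup M_{c+1}$.

Since $G_\nu$ omits $A$, and $f(v,\zeta)\in A$ exactly when $v\in A$, we have $F_\nu^{-1}(A)=A$. At a point $v\in A\subset Z$ we have $a_\nu(v)=0$, and $\partial_\zeta f(v,0)=0$ by (1). By the chain rule, $F_\nu$ and $F=f(\cdot,0)$ have the same $1$-jet at $v$.

Finally, $F_\nu\to F$ uniformly on $M_c\cap\{|g|<3\}$, because $a_\nu\to0$ there. The same holds on $M_c\cap\{|g|>2\}\subset Q$, because $b_\nu\to0$ there and $G_\nu\to f$ uniformly on $Q\times\overline{\mathbb B}$. ∎

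## 5. Proof of the theorem

**Globalizing the flows.** Fix $j$ and put $Z=\{g_j=0\}$. Since $V_j$ vanishes on $Z\supset A$, its time-one flow $F^{(0)}$ is defined near $Z=Z\cup M_0$ and satisfies $(F^{(0)})^{-1}(A)=A$. By Lemma 1(a), near $A$ it has the local form
$$(x,u)\mapsto\bigl(x+u\,\xi_j(x)+O(u^2),\ u+O(u^2)\bigr).\tag{7}$$

Fix a complete Riemannian metric on $M$. Proposition 3 inductively gives holomorphic maps $F^{(k)}$, defined near $Z\cup M_k$, such that $(F^{(k)})^{-1}(A)=A$, each $F^{(k)}$ has the form (7), and
$$\operatorname{dist}(F^{(k+1)},F^{(k)})<2^{-k}\qquad\text{on }M_k .$$
They converge locally uniformly to a holomorphic map $\Phi_j\colon M\to M$, again of the form (7).

The set $M^*\cap\Phi_j^{-1}(A)$ is closed in the connected manifold $M^*$. It is open by Hurwitz's theorem, applied to a local equation of the hypersurface $A$. By (7) it is not all of $M^*$, so it is empty. Thus $\Phi_j(M^*)\subset M^*$.

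**Composing them.** For $v\in M^*$ and $t\in\mathbb C^*$, put
$$\Phi_j^t(v)=t^{-1}\,\Phi_j(tv)\in M^*.$$
By (7), for small $t$ we have locally
$$\Phi_j^t(x,u)=\bigl(x+tu\,\xi_j(x)+O(t^2),\ u+O(t)\bigr).$$
Hence $(v,t)\mapsto\Phi_j^t(v)$ extends to a holomorphic map $M^*\times\mathbb C\to M^*$, and
$$\Phi_j^0=\mathrm{id},\qquad \frac{\partial}{\partial t}\Big|_{t=0}p\bigl(\Phi_j^t(v)\bigr)=dp\bigl(V_j(v)\bigr),\qquad \Phi_j^t(\alpha v)=\alpha\,\Phi_j^{\alpha t}(v)\quad(\alpha\in\mathbb C^*).\tag{8}$$
Define a holomorphic map $\tilde s\colon M^*\times\mathbb C^m\to X$ by
$$\tilde s(v,t)=p\bigl(\Phi_1^{t_1}\circ\cdots\circ\Phi_m^{t_m}(v)\bigr).$$
The last identity in (8) shows that $\tilde s$ is invariant under the $\mathbb C^*$-action $(v,t)\mapsto(\alpha v,\alpha^{-1}t)$. The quotient by this action is the vector bundle $E=(L^{-1})^{\oplus m}$, via $(v,t)\mapsto(t_1v,\dots,t_mv)$. So $\tilde s$ descends to a holomorphic map $s\colon E\to X$.

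Let $x\in X$, and choose $v\in M^*$ over $x$. By (8), $s(0_x)=x$, and $ds_{0_x}(E_x)$ contains $dp(V_j(v))$ for every $j$. These vectors span $T_xX$ by Lemma 1(b). Therefore $s$ is a dominating spray, and $X$ is elliptic. ∎
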